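# Long-time decay of the Loschmidt echo in the random Lorentz gas: a universal law beyond the Lyapunov regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Loschmidt echo of a chaotic system is expected to decay exponentially, at a perturbation-independent rate set by the classical instability. The random Lorentz gas is the model in which this Lyapunov regime was argued to last indefinitely in the thermodynamic limit. We prove that, in the semiclassical limit, the ensemble-averaged echo of this model decays more slowly than any exponential. The cause is the presence of weakly unstable periodic orbits in rare corridors. The exponential is replaced by $e^{-\Omega(t)}$, where $\Omega$ is of order $\sqrt{t\ln t}$ and is fixed by the distribution of free paths alone. This law holds with its exact constant for the diagonal contribution at every perturbation strength, and for the complete echo under strong quenched disorder or noise. Under noise of any fixed strength, the complete echo obeys matching bounds up to a constant in the exponent.

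## I. Introduction

How well a quantum evolution can be undone is a basic question for spin-echo experiments, for quantum information and for the theory of decoherence. Its usual measure is the Loschmidt echo (LE) [1,2],

$$M(t)=|m(t)|^2,\qquad m(t)=\langle\psi_\Sigma(t)|\psi(t)\rangle ,\tag{1.1}$$

where $\psi$ and $\psi_\Sigma$ evolve from the same state under $\mathcal H_0$ and $\mathcal H_0+\Sigma$. For chaotic $\mathcal H_0$, semiclassical theory splits the averaged LE into two terms. The non-diagonal one decays at a golden-rule rate [3], and the diagonal one at the Lyapunov exponent $\lambda$ [2]. This remains the accepted picture [4].

Cucchietti, Pastawski and Jalabert [5] made the case for the universality of the Lyapunov regime using a random array of hard disks. They derived a diagonal term proportional to $e^{-\lambda t}$ for quenched disorder and for an anisotropy of the mass tensor. With the support of simulations, they concluded that this decay lasts arbitrarily long as the sample grows.

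Several refinements are known. Silvestrov, Tworzydło and Beenakker [6] observed that the average involves the mean inverse stretching factor, so that the decay is exponential with a smaller exponent $\lambda_1$. Adamov, Gornyi and Mirlin [7] found a diffusive power-law tail, whose amplitude vanishes with the wavelength. Goussev and Dorfman [8] studied packets launched on periodic orbits of the Lorentz gas. Mathematical work [9] gives semiclassical estimates of the LE, but no long-time decay law. The closest precedent for our mechanism is classical: Appert, van Beijeren, Ernst and Dorfman [10] showed that the Ruelle pressure of large random Lorentz gases is dominated by orbits localized on rare configurations, as in the theory of Lifshitz tails.

In this work we show that no positive exponent, neither $\lambda$ nor $\lambda_1$, describes the averaged echo of the infinite Lorentz gas, and we find the law that does. A corridor of length $D$ has an exponentially small probability, but it supports an orbit whose instability exponent is only about $(\ln D)/D$. Balancing the two effects gives

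$$\ln\overline M(t)\simeq-2\sqrt{\frac{vt}{\ell_\infty}\,\ln\frac{vt}{R}}\,,\tag{1.2}$$

where $v$ is the speed, $R$ the disk radius and $\ell_\infty$ the decay length of the distribution of free paths. Most of our effort goes into proving that interference does not cancel this contribution, and that no other trajectories exceed it. We take $\hbar\to0$ first and $t\to\infty$ afterwards, and make no further approximation.

Section II defines the model and states the results. Section III contains the classical estimates. Sections IV and V prove the lower and upper bounds on the echo, and Sec. VI gives our conclusions.

## II. The Loschmidt echo in the semiclassical limit

### A. Lorentz gas and perturbations

We set the disk radius, the mass and the speed equal to one. Then $\mathcal H_0=-\hbar^2\nabla^2/2$ in the plane, with Dirichlet conditions on the disks. As in Ref. [5], the centers are at least $2R_e$ apart. We assume that the minimal gap satisfies

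$$g=2(R_e-1)>1/2 ,$$

which covers the three exclusion radii simulated there ($g>0.75$).

The centers follow a stationary, isotropic, equilibrium hard-core distribution of arbitrary activity $z>0$. Thus, given the centers outside a bounded region $B$, the probability density of $n$ centers at allowed positions in $B$ is

$$z^n/(n!\,Z_B),\qquad 1\le Z_B\le e^{z|B|}.\tag{2.1}$$

The initial state is $a(x)e^{ie_0\cdot x/\hbar}$. The envelope is continuous, normalized and supported in $|x|<\sigma$, with $a(0)\ne0$. The direction $e_0$ is uniformly distributed. We condition on the absence of disks within distance $2\sigma$ of the origin. The width $\sigma$ stays fixed as $\hbar\to0$, as in Sec. IV B of Ref. [5].

We consider three perturbations, the first two being those of Ref. [5].

**(A) Mass anisotropy.** We take $m_{xx}=1+\alpha$ and $m_{yy}=1/(1+\alpha)$, with $\alpha=2\kappa\hbar$.

**(B) Quenched disorder.** We take $\Sigma=\hbar\kappa V(x)$, where $V$ is stationary and centered, has $C^2$ realizations, and satisfies $\langle|\nabla V|^2\rangle<\infty$. It is either a Gaussian field, or a sum of Gaussian-shaped impurities at Poisson positions with independent, bounded, symmetrically distributed strengths.

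**(C) Noise.** The particle receives momentum kicks $\hbar k$ at Poisson times of rate $\kappa^2$. The components of $k$ are independent centered Gaussians of variance $\xi^{-2}$. This is collisional decoherence, equivalent on average to a potential that is white in time.

The critical perturbation of Ref. [5] is proportional to $\hbar$, so its Lyapunov regime corresponds to $\kappa$ above a constant.

### B. Diagonal and non-diagonal contributions

Let $x_s$ be the classical trajectory that starts at $x$ with direction $e_0$, and $\theta_s$ its direction at time $s$. For every sample, $t$ and $\kappa$,

$$\lim_{\hbar\to0}m(t)=\int dx\,|a(x)|^2e^{i\Phi(x)} .\tag{2.2}$$

In cases (A), (B) and (C), respectively,

$$\Phi=-\kappa\int_0^t\cos2\theta_s\,ds,\qquad \Phi=\kappa\int_0^tV(x_s)\,ds,\qquad \Phi=\sum_{s_i<t}k_i\cdot x_{s_i}.$$

This is the dephasing representation [11], and the Appendix shows that it is exact in our limit. From now on $m$ denotes (2.2), and a bar denotes the average over disks, direction and perturbation. Since $M\le1$, the limit commutes with the average.

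The *itinerary* $\omega$ of a trajectory is the sequence of disks hit up to time $t$, followed by the next disk that it will hit. It has at most $2t+2$ entries. Let $m_\omega$ be the part of (2.2) with itinerary $\omega$, and $w_\omega$ the corresponding integral of $|a|^2$. The diagonal contribution collects the pairs of trajectories that follow the same itinerary:

$$M^{\rm d}=\sum_\omega|m_\omega|^2\le\sum_\omega w_\omega^2 .\tag{2.3}$$

In cases (B) and (C), averaging over the perturbation gives

$$\langle M\rangle=\iint dx\,dx'\,|a(x)|^2|a(x')|^2K(x,x'),\qquad K=\langle e^{i\Phi(x)-i\Phi(x')}\rangle .$$

Put $d_s=|x_s-x'_s|$. For noise,

$$K=\exp\Big[-\kappa^2\int_0^t\big(1-e^{-d_s^2/2\xi^2}\big)ds\Big].\tag{2.4}$$

For Gaussian disorder, $K=\exp[-\langle(\Phi-\Phi')^2\rangle/2]$. For impurities, $K$ is at least as large as this expression, by the Poisson formula and $1-\cos y\le y^2/2$. Hence, in cases (B) and (C) and for $t\ge1$,

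$$K\ge\exp\big[-C\kappa^2t^2\max_sd_s^2\big]>0,\qquad \overline M\ge\overline{M^{\rm d}} .\tag{2.5}$$

Throughout, $c$ and $C$ are positive constants of the model, which may change from line to line.

### C. The corridor regime

Let $p(D)$ be the probability that a given segment of length $D$ meets no disk. Define, with $D$ running over integers,

$$\Omega(t)=\min_{D\ge3}\Big[-\ln p(D)+\frac{2t\ln D}{D}\Big].\tag{2.6}$$

We will see that $\Omega$ and the minimizing length $D_t$ are both of order $\sqrt{t\ln t}$. If $-\ln p(D)\sim D/\ell_\infty$, as for the free-path distribution adopted in Ref. [5], then $\Omega\sim2\sqrt{t\ln t/\ell_\infty}$, which is Eq. (1.2). The proofs use only the definition (2.6).

We establish four statements for $t\to\infty$.

**1. Diagonal contribution.** For all three perturbations and every fixed $\kappa$,

$$-\ln\overline{M^{\rm d}}(t)\sim\Omega(t).\tag{2.7}$$

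**2. Absence of exponential decay.** For (B) and (C) and every fixed $\kappa$,

$$-\ln\overline M(t)\le[1+o(1)]\,\Omega(t).\tag{2.8}$$

For (A), the same bound holds on average over the strength. For every $h>0$,

$$\int_{-\infty}^{\infty}\frac{h\,d\kappa}{\pi(\kappa^2+h^2)}\,\big[-\ln\overline M(t)\big]\le[1+o(1)]\,\Omega(t).\tag{2.9}$$

**3. Strong perturbations.** Consider noise, or Gaussian quenched disorder whose spectral density is at least $c(1+|k|)^{-2\nu}$ for some $\nu$. If $\ln\kappa/\ln t\to\infty$ and $\ln\kappa/\Omega\to0$, then

$$-\ln\overline M(t)\sim\Omega(t).\tag{2.10}$$

The corresponding window of times, $(\ln\kappa)^2\le t\le\kappa^{o(1)}$, grows without bound with the strength.

**4. Noise of fixed strength.** There is a constant $\kappa_0$ such that, in case (C),

$$-\ln\overline M(t)\ge\Big[\tfrac18\min\big(1,\kappa^2/\kappa_0^2\big)-o(1)\Big]\Omega(t).\tag{2.11}$$

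Together with (2.8), this shows that $-\ln\overline M$ is of order $\sqrt{t\ln t}$ for every $\kappa\neq0$.

## III. Classical dynamics of the random Lorentz gas

### A. Statistics of corridors

Call a region empty if it contains no center. Equation (2.1) has two immediate consequences. First, for bounded regions $B\subset B'$,

$$P(B'\text{ empty})\ge e^{-z|B'\setminus B|}\,P(B\text{ empty}).\tag{3.1}$$

Second, whatever the configuration outside a ball of radius $2R_e+1/2$, the concentric ball of radius $1/2$ contains a center with probability at least $c$. Therefore $n$ balls of radius $1/2$, with centers more than $4R_e+1$ apart, are all empty with probability at most $e^{-cn}$.

It follows that $e^{-CD}\le p(D)\le e^{-cD}$ for $D\ge3$. This gives the stated orders of $\Omega$ and $D_t$.

Let $D\le t$ be large. We call a sample *$D$-regular* if the following conditions hold within distance $t^2$ of the origin:

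(i) No free segment that starts there is longer than $D$.

(ii) For each disk, the directions of the free segments longer than $D/3$ that leave it are covered by $\ln D$ intervals of width $C_1/D$. Here $C_1$ is a large constant.

Any segment of length $D$ can be approximated within $1/D$ by one of $t^C$ fixed segments. If (i) fails, the neighborhood of radius $1-1/D$ of one of these is empty. It differs from the neighborhood of radius one by a bounded area. By (3.1), condition (i) fails with probability at most $t^Cp(D)$.

If (ii) fails, some disk emits $k=\lceil\ln D\rceil$ free segments of length $D/3$ whose directions are at least $C_1/2D$ apart. For large $C_1$, their outer halves carry $ckD$ well-separated empty balls. Discretizing the segments leaves at most $t^C(CD)^k$ choices. Thus (ii) fails with probability at most $t^Ce^{-cD\ln D}$.

These estimates give the rule that we use for all ensemble averages. Fix $0<\vartheta\le1$, and let $0\le Y\le1$ depend on the sample. Suppose that

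$$Y\le t^Ce^{-2\vartheta t\ln D/D}\quad\text{in $D$-regular samples,}\tag{3.2}$$

whenever $D$ is of order $\sqrt{t\ln t}$. Then

$$-\ln\overline Y\ge[\vartheta-o(1)]\,\Omega .\tag{3.3}$$

To prove this, take integers $D_-$ and $D_+$ equal to a small and a large multiple of $\sqrt{t\ln t}$. Let $D$ be the smallest integer, not below $D_-$, for which (i) holds. The events that $D>D_+$, or that (ii) fails, have probability at most $e^{-\Omega}$. The value $D=D_-$ contributes at most $t^Ce^{-\vartheta\Omega}$ by (3.2). Each other value has probability at most $t^Cp(D-1)$, which is at most $t^Cp(D)$ with a larger $C$. It therefore contributes at most

$$t^Cp(D)e^{-2\vartheta t\ln D/D}\le t^Ce^{-\vartheta\Omega}.$$

The conditioning on the neighborhood of the origin only changes a constant factor.

### B. Diverging beams

Write the initial point as $x=ue_0^\perp+u_\parallel e_0$. Up to a bounded time shift, its trajectory is that of the point $u$ on the plane front $u_\parallel=-\sigma$. Let $\theta_n(u)$ be the direction after the $n$th collision, and $L_n(u)$ the distance traveled from the front to that collision. The stretching factor is $J_n=|d\theta_n/du|$.

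After a collision at incidence angle $\varphi$, the front diverges with a radius of curvature $r\le\frac12\cos\varphi$. For a flight of length $\tau$ that ends at angle $\varphi$, the mirror equation [12] reads $1/r'=1/(r+\tau)+2/\cos\varphi$. Consequently $J_1\ge2$, and

$$E\equiv\frac{J_{n+1}}{J_n}=1+\frac{2(r+\tau)}{\cos\varphi},\qquad 1+\chi\le E\le1+2\chi,\qquad \chi=\frac{2\tau}{\cos\varphi}\ge2g>1.\tag{3.4}$$

We also use a standard convexity property. Fix a sequence of $n$ disks and a final direction $e$. The function

$$e_0\cdot q_1+\sum_i|q_{i+1}-q_i|-e\cdot q_n$$

is convex on the product of the disks. At the collision points of a trajectory, its gradient in $q_i$ is $2\cos\varphi_i$ times the inward normal. Such a trajectory is therefore the strict minimum, and is unique. Hence

$$\int J_n\,du\le2\pi\quad\text{over the rays that hit a given sequence of $n$ disks.}\tag{3.5}$$

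A *beam* is a connected family of these rays that leave one disk, with directions in an interval $I$ of width at most $\delta$. Here $\delta$ is small. Since $r\le\frac12\cos\varphi$, the departure points and times vary by at most $|I|/2$.

The disks hit next are the *targets* of the beam. For target $j$, let $I_j\subset I$ be the set of rays that hit it next. Let $\tau_j$ be the infimum of their flight lengths, all of which lie in $[\tau_j,\tau_j+4]$. Let $c_j$ be the supremum of $\cos\varphi$ on $I_j$.

The impact parameter $b_j(\theta)$ satisfies $|db_j/d\theta|=r+f_j$, where $f_j$ is the distance along the ray to the point closest to the center of $j$. For small $\delta$, this slope lies between $c\tau_j$ and $C\tau_j$ throughout $I$. In particular $|I_j|\le C/\tau_j$. We need three further properties.

*Each $I_j$ is an interval.* The rays that meet disk $j$, ignoring the other disks, form an interval. If disk $i$ precedes $j$ on one ray, it does so on all the rays that meet both, and on those rays $b_j$ varies faster than $b_i$. The shadow of $i$ thus cannot lie strictly inside the interval of $j$. It can only remove an end portion.

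*Few targets are hit far from grazing.* In each $I_j$ choose a ray with $\cos\varphi\ge c_j/2$, so that $1-|b_j|\ge c_j^2/8$. For two targets with flights $\tau_i,\tau_j\le T$ and with $c_i,c_j\ge c_*$, the chosen rays satisfy

$$|\theta_i-\theta_j|\ge c_*^2/(CT).\tag{3.6}$$

Otherwise both rays would meet both disks in the same order, which is impossible.

Now let $T\ge2$, and consider the targets with $T\le\tau_j\le2T$ whose intervals lie in a window of width $\Delta\ge1/T$. Then

$$\#\{j\}\le CT^2\Delta,\qquad \sum_jc_j^2\le CT\Delta\ln T .\tag{3.7}$$

The first bound counts disks by area. For the second, (3.6) shows that each dyadic range of $c_j$ between $T^{-1/2}$ and $1$ contributes at most $CT\Delta$. The first bound handles smaller $c_j$.

*Width of the reflected family.* This width is $\ell_j=\int_{I_j}E\,d\theta$. The function $\cos^2\varphi=1-b^2$ is concave in $b$, so it lies above the tent function of height $c_j^2$. It follows that $\int db/\cos\varphi\le2|\Delta b|/c_j$, where $\Delta b$ is the variation of $b_j$ on $I_j$. Thus $\ell_j\le C\tau_j|I_j|/c_j$.

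We divide this family into $n_j=\lceil\ell_j/\delta\rceil$ beams of equal width. With $q_j=\sup_{I_j}E^{-1}$, we have

$$q_j\le\min\Big(\frac{c_j}{2\tau_j},\frac1{1+2g}\Big),\qquad n_jq_j\le C\Big(\frac{c_j}{\tau_j}+\frac{|I_j|}{\delta}\Big).\tag{3.8}$$

The constants in (3.6)–(3.8) do not depend on $\delta$.

Iterating this construction produces a tree of beams. In a $D$-regular sample its first generation has at most $CD/\delta$ members. To each beam $W$ we assign the product $\rho(W)$ of the factors $q_j$ along its branch, so that $1/J\le\rho(W)$ on $W$. For $D$ of order $\sqrt{t\ln t}$, the first $2t+2$ generations stay within distance $t^2$ of the origin.

### C. Mean inverse stretching factor

Fix $0<\varepsilon<1$, and put $\beta=(2-\varepsilon)\ln D/D$. We claim that, for a suitable $\delta$ and large $D$, every beam in a $D$-regular sample satisfies

$$\sum_jn_jq_j^2\,e^{\beta(\tau_j+4)}\le1.\tag{3.9}$$

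This is a version of the one-step expansion estimate for dispersing billiards [12], adapted to long flights. We choose, in this order, a large $T_0$, a small $c_0$, a small $\delta$ and a large $D$. For $\tau_j\le T_0$ the exponential in (3.9) then tends to one. There are four classes of targets.

*Class 1: $\tau_j\le T_0$ and $c_j\ge c_0$.* By (3.6) there is at most one such target. On it, $\chi$ is constant up to a relative error that vanishes with $\delta$. Since $n_j\le1+\max E$, Eq. (3.4) bounds its contribution by $2/(1+2g)<1$, up to an arbitrarily small error.

*Class 2: $\tau_j\le T_0$ and $c_j<c_0$.* There are at most $CT_0^2$ such targets. By (3.8) they contribute at most $C(T_0^2c_0^2+c_0)$.

*Class 3: $T_0<\tau_j\le D/3$.* Since $(\ln y)/y$ decreases for $y\ge3$, we have $e^{\beta\tau_j}\le(3\tau_j)^{2/3}$. By (3.7) with $\Delta=1$, and by (3.8), the dyadic range $[T,2T]$ contributes at most $CT^{-1/3}\ln T$. The total is at most $CT_0^{-1/4}$.

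*Class 4: $D/3<\tau_j\le D$.* By condition (ii), these targets lie in $\ln D$ windows of width $C/D$. Therefore $\sum c_j^2\le C\ln^2D$ and $\sum|I_j|\le C(\ln D)/D$. They contribute at most $C\delta^{-1}D^{-\varepsilon}\ln^2D$.

The last three contributions can be made as small as we wish, which proves (3.9).

Let $L(W)$ be the largest value of $L_n$ on the beam $W$. By (3.9), the sum of $\rho(W)^2e^{\beta L(W)}$ over a generation does not increase from one generation to the next. It is at most $t^C$ in the first. On each beam, $du/J=d\theta/J^2\le\rho^2d\theta$. We conclude that, in a $D$-regular sample,

$$\mathcal Z\equiv\sum_{n\le2t+2}\ \int_{L_n(u)\ge t-2D}\frac{du}{J_n(u)}\le t^Ce^{-(2-\varepsilon)t\ln D/D}.\tag{3.10}$$

## IV. Contribution of a corridor

### A. Trapped trajectories

Take $D=D_t$ and $\eta\le t^{-2}$. Let $\mathcal T$ be the event that:

- one center lies within $\eta/10$ of each of the points $\pm(D/2+1)e_0$;
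- no other center lies within $1+4/D$ of the segment joining these points, within $2R_e+1$ of its ends, or within $2\sigma+1$ of the origin.

The whole region involved exceeds the unit neighborhood of a segment of length $D$ by a bounded area. By (3.1), it is empty with probability at least $c\,p(D)$. Inserting the two centers multiplies this probability by $c\eta^4$, according to (2.1). Hence

$$P(\mathcal T)\ge c\,\eta^4p(D).\tag{4.1}$$

Let $y$ be the coordinate transverse to the axis through the two centers. This axis makes an angle at most $\eta/D$ with $e_0$. An interval of initial rays therefore hits the first disk at points that sweep $|y|\le\eta$.

Suppose that an interval of rays sweeps $|y|\le\eta$ on one disk, with incoming angles at most $3\eta/D$. Its two extreme rays are reflected at angles close to $\pm2\eta$. By continuity, a subinterval sweeps $|y|\le\eta$ on the opposite disk. These rays again have angles at most $3\eta/D$, and they meet no other disk.

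We iterate $\lceil t/D\rceil+3$ times. By the mirror equation, each bounce multiplies transverse separations by at most $3D$. Restricting also to $|u_\parallel|\le\eta$, we obtain a set of initial points of weight at least

$$w=c\,\eta^2(3D)^{-t/D-4}.\tag{4.2}$$

Each of their flights differs in length from the axial one by $O(\eta^2)$. They therefore stay within $C\eta$ of one another up to time $t$, and have at most two itineraries. After halving $w$, we may assume that they share a single itinerary $\omega_*$.

Since $t/D=o(\Omega)$, Eqs. (4.1) and (4.2) give

$$-\ln\big[P(\mathcal T)\,w^2\big]\le[1+o(1)]\,\Omega\qquad\text{whenever }\ln(1/\eta)=o(\Omega).\tag{4.3}$$

### B. Random perturbations

In cases (B) and (C), choose $\eta=1/[(1+|\kappa|)t^2]$. By (2.5), $K\ge c$ for pairs of trapped trajectories, and $K>0$ for all other pairs. Thus

$$\overline M\ge\overline{M^{\rm d}}\ge c\,P(\mathcal T)\,w^2 .$$

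This proves (2.8), and the lower bounds on the echo in (2.7) and (2.10).

### C. Mass anisotropy

There is no positivity in case (A), so the other trajectories might cancel the trapped ones. We exclude this by analyticity in the strength. The argument is modeled on Khalfin's proof that survival amplitudes cannot decay exponentially [13].

Take $\eta=t^{-2}$, and add to $\mathcal T$ the condition that $e_0$ lies within $1/D$ of the principal axis $\theta=0$. This costs a factor $c/D$, which does not affect (4.3). Every flight of every trajectory with itinerary $\omega_*$ is then within an angle $C/D$ of that axis. On this itinerary,

$$0\le X\equiv t-\int_0^t\cos2\theta_s\,ds\le Ct/D^2\le C/\ln t .$$

At fixed $\kappa$ the phase is thus nearly constant, and $|m_{\omega_*}|\ge w/2$ for large $t$. This proves the lower bound on $\overline{M^{\rm d}}$ in case (A).

For the complete echo, consider

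$$F(\kappa)=\int dx\,|a(x)|^2e^{i\kappa X(x)} .$$

For real $\kappa$ we have $|F|^2=M$. Since $X\ge0$ for all trajectories, $F$ is analytic and bounded by one in the upper half-plane. On the imaginary axis the integrand is positive, so $F(ih)\ge e^{-h}w$ on $\mathcal T$. The Poisson–Jensen inequality for bounded analytic functions then gives

$$\int\frac{h\,d\kappa}{\pi(\kappa^2+h^2)}\ln M\ \ge\ 2\ln F(ih)\ \ge\ 2\ln w-2h .\tag{4.4}$$

By Jensen's inequality, $\ln\overline M\ge\ln P(\mathcal T)+\langle\ln M\rangle_{\mathcal T}$, where the average is conditioned on $\mathcal T$. Equations (4.3) and (4.4) now yield (2.9).

The integrand of (2.9) is nonnegative. Fatou's lemma therefore shows that $\liminf_{t\to\infty}(-\ln\overline M)/\Omega$ is finite for almost every $\kappa$. For almost no strength does the averaged echo obey a bound $Ce^{-\Gamma t}$ with $\Gamma>0$.

## V. Universality of the corridor regime

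Throughout this section the sample is $D$-regular, with $D$ of order $\sqrt{t\ln t}$. It suffices to prove bounds of the form (3.2).

### A. Diagonal contribution

Let $\omega$ have $n$ entries, and let $U_\omega$ be the set of transverse coordinates $u$ of its initial points. On this set $L_n\ge t$. The Cauchy–Schwarz inequality and (3.5) give

$$w_\omega^2\le C|U_\omega|^2\le C\int_{U_\omega}J_n\,du\int_{U_\omega}\frac{du}{J_n}\le C\int_{U_\omega}\frac{du}{J_n}.$$

The sets $U_\omega$ with the same $n$ are disjoint, so $M^{\rm d}\le C\mathcal Z$ for any perturbation. Equations (3.10) and (3.3), with $\varepsilon\to0$, complete the proof of (2.7).

### B. Strong perturbations

We now include the non-diagonal pairs. With static disorder these include trajectories that cover the same segments in a different order. Fix $0<\varepsilon<1$, and let $\eta=t^{-30/\varepsilon}$.

*Only pairs with nearly the same track contribute.* Suppose that, up to time $t$, one trajectory has a point at distance at least $\eta$ from the whole track of the other. For noise, $d_s\ge\eta/2$ during a time at least $\eta/4$, so $K\le e^{-c\kappa^2\eta^3}$.

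For disorder, let $\mu$ and $\mu'$ be the occupation measures of the two trajectories. Let $f\ge0$ be a smooth bump of unit height and radius $\eta$ around that point. Then

$$\Big|\int f\,d(\mu-\mu')\Big|\ge c\eta,\qquad \int|\hat f(k)|^2(1+|k|)^{2\nu}dk\le C\eta^{2-2\nu}.$$

By the Cauchy–Schwarz inequality and our assumption on the spectrum, the variance of $\int V\,d(\mu-\mu')$ is at least $c\eta^{2\nu}$. Thus $K\le e^{-c\kappa^2\eta^{2\nu}}$.

In both cases $K\le e^{-t}$ for large $t$, because $\ln\kappa/\ln t\to\infty$. It remains to bound the measure of the symmetric set $\mathcal C$ of pairs in which each track lies within $\eta$ of the other.

Fix $x$, and let $(x,x')\in\mathcal C$. A complete flight of $x'$ is longer than $1/2$, and is covered by the $\eta$-neighborhoods of at most $2t+2$ segments of $x$. One of them covers a portion of length at least $c/t$. The direction of the flight therefore belongs to a set $\Theta$ that depends only on $x$, and consists of at most $Ct$ intervals of width $\zeta^2=Ct\eta$.

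*Few trajectories satisfy this constraint.* We claim that, for every $n\le2t+2$,

$$\int_{\theta_1,\dots,\theta_n\in\Theta}J_n^{1-\varepsilon}\,du\le Ct^2 .\tag{5.1}$$

We cover the admissible rays of each generation by thin beams. Each carries a bound $A$ on $J^{-\varepsilon}$, and a bound $\ell\in[\zeta^2,\zeta]$ on its width. Intersecting a reflected family with $\Theta$ gives at most $Ct$ thin beams with $\ell=\zeta^2$, by (3.5). We start in this way, so that $\sum A\ell^{\varepsilon/2}\le Ct^2$ in the first generation. We now show that this sum does not increase.

By (3.6), a thin beam has at most one target with $c_j\ge\zeta^{1/4}$. On it $\chi$ is constant up to a relative error $o(1)$, so (3.4) gives $\max E\le\frac45(\min E)^2$. We put $A'=A(\min E)^{-\varepsilon}$ and $\ell'=\ell\max E$. Then

$$A'\ell'^{\,\varepsilon/2}\le(4/5)^{\varepsilon/2}A\ell^{\varepsilon/2}.$$

If $\ell'\le\zeta$, we keep this beam. Otherwise we intersect it with $\Theta$, which multiplies its contribution by at most $Ct\zeta^{\varepsilon/2}=o(1)$.

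There are at most $Ct^2$ other targets, and on them $E\ge\zeta^{-1/4}$. We intersect their reflected families with $\Theta$ at once. Together they contribute at most $Ct^3\zeta^{\varepsilon/4}A\ell^{\varepsilon/2}$, and $t^3\zeta^{\varepsilon/4}\to0$ by our choice of $\eta$.

Hence the sum does not increase. Since $J^{1-\varepsilon}du=J^{-\varepsilon}d\theta$, the integral in (5.1) is at most $\sum A\ell\le\sum A\ell^{\varepsilon/2}$. This proves the claim.

*Summing over pairs.* Let $J(x)$ be the stretching factor at the collision that starts the last complete flight before time $t$. At that collision $L_n\ge t-2D$, so $\int dx/J(x)\le C\mathcal Z$. By symmetry, we may restrict $\mathcal C$ to $J(x')\ge J(x)$ at the cost of a factor two. Using (5.1) and then Jensen's inequality, we find

$$|\mathcal C|\le2\int\frac{dx}{J(x)^{1-\varepsilon}}\int_{(x,x')\in\mathcal C}J(x')^{1-\varepsilon}dx'\le t^C\mathcal Z^{1-\varepsilon}.\tag{5.2}$$

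Thus $\langle M\rangle\le e^{-t}+t^C\mathcal Z^{1-\varepsilon}$. Equations (3.10) and (3.3), with $\varepsilon\to0$, complete the proof of (2.10).

### C. Noise of fixed strength

At fixed $\kappa$ the two trajectories may separate and meet again. We call them *close* at time $s$ if $d_s\le\delta_0$, where $\delta_0\ll\delta$. By (2.4), each unit of time during which they are not close costs a factor $e^{-\gamma}$, with

$$\gamma=\kappa^2\big(1-e^{-\delta_0^2/2\xi^2}\big).$$

Fix the trajectory $x$ and the longitudinal coordinate of $x'$, and follow the tree of beams of $x'$. Let $s(W)$ be the latest departure time in $W$. For a child $W'$ of $W$, let $Q(W')$ be the supremum over its rays of the cost factor accumulated during $[s(W)+\frac14,\,s(W')+\frac14]$. These time intervals are consecutive along a branch.

Put $\beta=(\ln D)/4D$. We claim that, for large $\gamma$ and $D$,

$$\sum_j\ \sum_{W'\text{ from }j}q_j\,Q(W')\,e^{\beta(\tau_j+4)}\le1 .\tag{5.3}$$

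The constants are now chosen in the order $T_0$, $c_0$, $\delta$, $\delta_0$, $\gamma$, $D$.

*Cost after the collision.* The rays of $W'$ fly freely during $[s(W'),s(W')+\frac14]$. This interval contains one of length $1/16$ in which $x$ also moves straight. A ray whose direction differs from that of $x$ by more than $C\delta_0$ is close for less than half of that time. So $W'$ pays a factor $e^{-\gamma/32}$, unless it contains a ray aligned with $x$ to this accuracy.

If a target has several children, each has width at least $\delta/2$. Their departure times lie in a bounded interval, during which $x$ takes a bounded number of directions. Hence at most $C$ children of a target are aligned. For the target of class 1, the same time interval serves for all children when $\delta$ is small, and at most two are aligned.

By (3.8), the targets with $\tau_j\le T_0$ therefore contribute at most

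$$\frac2{1+2g}+CT_0^2c_0+CT_0^2e^{-\gamma/32},$$

up to a factor that tends to one as $D\to\infty$.

*Cost during a long flight.* Consider a dyadic range $T\le\tau_j\le2T$ with $T\ge T_0$. In it $e^{\beta\tau_j}\le CT^{1/4}$. All its rays are in flight during $[s(W)+T/2,\,s(W)+3T/4]$. Say that a ray *follows* $x$ if it is close for more than half of this interval.

Two following rays are close to $x$ at a common time. Their distance at that time is at least $cT$ times their angular separation, which is thus less than $1/T$. The targets that have a following ray consequently lie in one window of width $C/T$. For them, (3.7) and the Cauchy–Schwarz inequality give $\sum c_j/\tau_j\le C\sqrt{\ln T/T}$. Also $\sum|I_j|\le C/T$. Each of the other targets pays $e^{-\gamma T/8}$.

The range therefore contributes at most

$$CT^{1/4}\Big[\sqrt{\frac{\ln T}{T}}+\frac{e^{-\gamma/32}}{T\delta}+T^2e^{-\gamma T/8}\Big].$$

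The sum over dyadic $T\ge T_0$ is as small as we wish. Since $2/(1+2g)<1$, this proves (5.3).

It follows that the sum of $\rho(W)\,e^{\beta s(W)}\prod Q$ over a generation is at most $t^C$, where the product runs along the branch of $W$. Stop each trajectory at its last beam with $s(W)\le t-\frac14$. This beam has $s(W)\ge t-D-5$, and represents a set of initial coordinates of measure at most $\delta\rho(W)$. Hence

$$\int dx'\,|a(x')|^2K(x,x')\le t^Ce^{-t\ln D/4D},$$

uniformly in $x$, for $|\kappa|\ge\kappa_0$. This is (3.2) with $\vartheta=1/8$.

For $|\kappa|<\kappa_0$, Eq. (2.4) gives $K_\kappa=(K_{\kappa_0})^{\kappa^2/\kappa_0^2}$. Jensen's inequality then gives $\overline M_\kappa\le(\overline M_{\kappa_0})^{\kappa^2/\kappa_0^2}$, which completes the proof of (2.11).

## VI. Conclusions

The averaged semiclassical echo of the infinite random Lorentz gas has a perturbation-independent regime, but it is not exponential. The derivation in Ref. [5] replaces the stability factor of each trajectory by its typical value $e^{-\lambda t}$. The average is instead controlled by corridors of length of order $\sqrt{t\ln t}$, whose instability exponent tends to zero. The diagonal term obeys the same asymptotic law for a mass anisotropy, for quenched disorder and for noise, at every strength. Under strong disorder or noise, so does the complete echo. This law measures the tail of the free-path distribution rather than the Lyapunov exponent.

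Our results are asymptotic. They do not contradict the exponential window observed in Ref. [5], whose samples, at most forty radii wide, leave little room for long corridors. They do rule out the extrapolation of that window to the averaged echo of an infinite system. Discarding the configurations in which the packet never collides, as was done there, does not remove the trapped orbits.

We have not proved an upper bound on the complete echo for static perturbations of fixed strength, for which the decay may be slower still. The behavior of individual samples, and that at fixed $\hbar$ beyond the Ehrenfest time, also lie outside our results.

## Appendix: Derivation of the dephasing representation

Fix the sample, the perturbation and $t$. Call an initial point *ordinary* if its trajectory has no tangency up to time $t$, and no collision exactly at $t$ or at a kick. Only finitely many itineraries occur, and each reflected family has finitely many tangent rays. The ordinary points therefore form an open set of full measure.

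Both evolutions are unitary. It thus suffices to prove (2.2) on an $L^2$-dense set of envelopes. We take finite sums of smooth functions with small, disjoint supports in the ordinary set.

For each summand, the rays after $j$ reflections have no caustic along their flight, since the disks are dispersing. They define a smooth eikonal $S_j$, with $|\nabla S_j|=1$ and $S_{j+1}=S_j$ on the reflecting arc. Consider

$$\psi_{\rm app}(x,s)=\sum_j(-1)^ja_j(x,s)\,e^{i[S_j(x)-s/2]/\hbar},$$

where $a_{j+1}=a_j$ on that arc, and

$$\big(\partial_s+\nabla S_j\cdot\nabla+\tfrac12\nabla^2S_j+i\varsigma\big)a_j=0 .$$

Here $\varsigma=0$ for the unperturbed motion, $\varsigma=-\kappa\cos2\theta$ in case (A), and $\varsigma=\kappa V$ in case (B). In case (C), $\varsigma=0$ and each kick multiplies the amplitude by $e^{-ik\cdot x}$, at a time when its support is away from the disks.

The function $\psi_{\rm app}$ is compactly supported and satisfies the Dirichlet condition exactly. It solves the Schrödinger equation up to $O(\hbar^2)$ in $L^2$. By Duhamel's formula, it differs from the exact solution by $O(\hbar)$.

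At time $t$, each summand is represented by a single term. Its perturbed and unperturbed amplitudes differ by the factor $e^{-i\Phi}$, and their common squared modulus is the classical transport of $|a|^2$. Their overlap is therefore the corresponding part of (2.2).

Different summands occupy disjoint regions of phase space, because the classical flow is injective. Their eikonals have different gradients wherever their supports meet, so their overlaps vanish as $\hbar\to0$ by nonstationary phase. This proves (2.2).

## References

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] R. A. Jalabert and H. M. Pastawski, Phys. Rev. Lett. **86**, 2490 (2001).

[3] Ph. Jacquod, P. G. Silvestrov and C. W. J. Beenakker, Phys. Rev. E **64**, 055203(R) (2001).

[4] T. Gorin, T. Prosen, T. H. Seligman and M. Žnidarič, Phys. Rep. **435**, 33 (2006); I. García-Mata and D. A. Wisniacki, arXiv:2604.12707.

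[5] F. M. Cucchietti, H. M. Pastawski and R. A. Jalabert, *Universality of the Lyapunov regime for the Loschmidt echo*, arXiv:cond-mat/0307752.

[6] P. G. Silvestrov, J. Tworzydło and C. W. J. Beenakker, arXiv:nlin/0207002.

[7] Y. Adamov, I. V. Gornyi and A. D. Mirlin, arXiv:cond-mat/0212065.

[8] A. Goussev and J. R. Dorfman, arXiv:nlin/0307025.

[9] M. Combescure and D. Robert, arXiv:quant-ph/0510151; S. Eswarathasan and G. Rivière, arXiv:1405.3231; G. Rivière, arXiv:1412.4400.

[10] C. Appert, H. van Beijeren, M. H. Ernst and J. R. Dorfman, arXiv:chao-dyn/9607019; see also H. van Beijeren and J. R. Dorfman, arXiv:nlin/0112031.

[11] J. Vaníček, Phys. Rev. E **70**, 055201(R) (2004).

[12] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).

[13] L. A. Khalfin, Sov. Phys. JETP **6**, 1053 (1958).
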